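\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{^{-1}}

\title{A double counting approach to Jin's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the upper Banach densities of $A,B\subseteq\Z$ add up to more than $1$, the pigeonhole principle shows that $A-B$ contains arbitrarily long intervals. Jin's Theorem says that $A-B$ is piecewise syndetic as soon as both densities are positive.

We show that the count behind the first statement already proves the second, if it is applied to $k$ consecutive differences at a time. The proof takes a few lines and uses only the definition of density.
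\end{abstract}

\maketitle

Throughout, $[a,b]$ denotes an interval of integers. For $X\subseteq\Z$ and $n\in\N$ let $M_X(n)$ be the largest number of elements of $X$ in an interval of $n$ integers. The \emph{upper Banach density} of $X$ is $d^*(X):=\limsup_{n\to\infty} M_X(n)/n$. We call $X$ \emph{thick} if it contains arbitrarily long intervals, and \emph{piecewise syndetic} if $X-[-k,k]$ is thick for some $k$.

F\o lner \cite{Foln54} observed that $C-C$ has bounded gaps whenever $d^*(C)>0$. For two different sets, Renling Jin found the appropriate substitute.

\begin{theorem}[\cite{Jin02}]\label{Jin}
If $A,B\subseteq\Z$ satisfy $d^*(A)>0$ and $d^*(B)>0$, then $A-B$ is piecewise syndetic.
\end{theorem}

Jin's proof is nonstandard; a standard translation is given in \cite{Jin04}. The shortest proofs known to us follow one of two plans, each with two stages. Beiglb\"ock \cite{Beig11} and Di Nasso \cite{DiNa14} first average over shifts of $A$ to obtain a large intersection with $B$, and then apply a packing argument to this intersection. The former shifts by an ultrafilter, the latter works with a sequence of finite sets. Beiglb\"ock, Bergelson and Fish \cite[Section 2]{BeBF10} first prove Hindman's result \cite[Theorem 3.8]{Hind82} that $d^*(A+[-k,k])\to1$, and then use that a sumset is thick if the densities of its summands add up to more than $1$.

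This last proof is the closest to ours, and its two underlying ideas reappear below: dense pieces of $A$ and $B$ are placed in the same interval, and $A$ cannot be much denser than $d^*(A)$ in any long window. Our contribution is that one count exploits both at once. Thus the whole theorem costs about as much as the pigeonhole step of \cite{BeBF10} alone. Hindman's result is not needed, nor is any search for a good shift, any packing argument or any compactness.

Section 1 contains the complete proof of Theorem \ref{Jin}. The remaining sections show that the refinements delivered by \cite{Beig11} and \cite{DiNa14} are not lost: we treat semigroups and Bohr sets, and we improve Di Nasso's bound on the number of shifts.

\section*{1\ \ \ Counting proof of Jin's Theorem}

To see whether $A-B$ meets a window $W$, think of the table with rows $i\in[1,n]$ and columns $w\in W$ in which the cell $(i,w)$ is marked if $i+w\in A$. We want a mark in a row belonging to $B$, and we find one because the other rows cannot hold all the marks.

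\begin{lemma}\label{Count}
Suppose that $A,B\subseteq\Z$ have at least $\alpha n$ resp.\ $\beta n$ elements in $[1,n]$, and that $M_A(k)\le\gamma k$. Put $\delta:=\alpha-(1-\beta)\gamma$. If $W\subseteq[-L,L]$ is an interval of $k$ integers, then there are at least $k(\delta n-L)$ pairs $(b,w)\in (B\cap[1,n])\times W$ with $b+w\in A$.
\end{lemma}

\begin{proof}
Column $w$ holds $|A\cap[1+w,n+w]|\ge\alpha n-L$ marks, so there are at least $k(\alpha n-L)$ marks in all. Each row holds at most $\gamma k$ marks, so the rows $i\notin B$ hold at most $(1-\beta)n\cdot\gamma k$ of them. Subtract.
\end{proof}

An interval of length $N$ is covered by $\lceil N/n\rceil$ intervals of length $n$. Hence $M_X(N)\le\lceil N/n\rceil M_X(n)$, and letting $N\to\infty$ gives $M_X(n)\ge d^*(X)\,n$ for every $n$.

\begin{proof}[Proof of Theorem \ref{Jin}]
Let $\alpha=d^*(A)$ and $\beta=d^*(B)$. Since $(1-\beta)\alpha<\alpha$, we can fix $k$ with
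$$\delta:=\alpha-(1-\beta)\,M_A(k)/k>0.$$
Given $n$, choose $x_n,y_n$ such that $A-x_n$ and $B-y_n$ have at least $\alpha n$ resp.\ $\beta n$ elements in $[1,n]$. By Lemma \ref{Count}, every interval of $k$ integers of absolute value less than $\delta n$ meets $(A-x_n)-(B-y_n)$. So $A-B-[0,k-1]$ contains all integers at distance less than $\delta n-k$ from $x_n-y_n$. As $n$ is arbitrary, this set is thick.
\end{proof}

The proof names both the gap bound $k$ and the location of the long intervals. If $\alpha+\beta>1$ we may take $k=1$, and we recover the fact that $A-B$ is then thick (\cite[Lemma 2.1]{BeBF10}).

\section*{2\ \ \ Jin's Theorem in amenable (semi-) groups}

Theorem \ref{Jin} was extended to countable amenable groups in \cite{BeBF10}, with further proofs in \cite{DiLu14, Bana13}, and to semigroups in \cite{Beig11}. Our count needs neither tilings nor an ergodic theorem in this setting.

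A sequence $(\Phi_n)$ of non-empty finite subsets of a semigroup $S$ is a \emph{left F\o lner sequence} if $|s\Phi_n\triangle\Phi_n|/|\Phi_n|\to0$ for all $s\in S$. Let $d_L^*(X)$ be the supremum of $\limsup_n|X\cap\Phi_n|/|\Phi_n|$ over all such sequences. Right F\o lner sequences and $d_R^*$ are defined symmetrically. Write $XY\me:=\{s\in S: sy\in X\text{ for some }y\in Y\}$. A set $P\subseteq S$ is \emph{(right) piecewise syndetic} if, for some finite $K$, every finite $F\subseteq S$ has a translate $tF\subseteq PK\me$.

\begin{theorem}[\cite{Beig11}]\label{Semigroup}
Assume that $S$ has both left and right F\o lner sequences. If $A,B\subseteq S$ satisfy $d_R^*(A)>0$ and $d_L^*(B)>0$, then $AB\me$ is piecewise syndetic.
\end{theorem}

We need some routine preliminaries. For finite $\Phi\subseteq S$, $s\in S$ and $X\subseteq S$,
\begin{equation}\label{Shift}
\Big|\,|\{\varphi\in\Phi:s\varphi\in X\}|-|X\cap\Phi|\,\Big|\ \le\ |s\Phi\triangle\Phi|.
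\end{equation}
(The first cardinality is at least $|X\cap s\Phi|\ge|X\cap\Phi|-|s\Phi\triangle\Phi|$; now apply the same estimate to $S\setminus X$.) For finite non-empty $E\subseteq S$ put
$$M(E):=\max_{y\in S}|\{e\in E:ey\in B\}|.$$
Averaging over $y$ in left F\o lner sets and using (\ref{Shift}), we get $M(E)\ge d_L^*(B)|E|$, as in \cite[Lemma 3.3]{BeBF10}. Symmetrically, for any $s_1,\ldots,s_r\in S$, distinct or not, there is $t\in S$ such that $ts_i\in A$ for at least $d_R^*(A)\,r$ indices $i$.

\begin{proof}[Proof of Theorem \ref{Semigroup}]
Let $\alpha:=d_R^*(A)$ and $\beta:=\inf_E M(E)/|E|\ge d_L^*(B)>0$.\footnote{Densities of this inf-sup type are studied in \cite{Bana13, GlHS24}.} Fix $E$ such that $\gamma:=M(E)/|E|$ satisfies $\delta:=\beta-(1-\alpha)\gamma>0$. A right F\o lner sequence has a member $\Psi$ with $|\Psi\setminus\Psi e|<|\Psi|/|E|$ for all $e\in E$, so some $w$ lies in all the sets $\Psi e$. Write $w=k_ee$ for $e\in E$ and let $K:=\{k_e:e\in E\}$.

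Let $F$ be finite and put $\eta:=\delta/3$. Choose a finite non-empty $\Phi$ with $|s\Phi\triangle\Phi|\le\eta|\Phi|$ for all $s\in E\cup Fw$. Choose $y$ such that $\varphi y\in B$ for at least $\beta|\Phi|$ elements $\varphi\in\Phi$, and then $t$ such that $t\varphi y\in A$ for at least $\alpha|\Phi|$ elements $\varphi\in\Phi$.

Fix $f\in F$ and mark $(\varphi,e)\in\Phi\times E$ if $e\varphi y\in B$. By (\ref{Shift}), each column $e$ holds at least $(\beta-\eta)|\Phi|$ marks, and at most $(1-\alpha+\eta)|\Phi|$ rows $\varphi$ satisfy $tfw\varphi y\notin A$. Each row holds at most $\gamma|E|$ marks. Since
$$(\beta-\eta)-(1-\alpha+\eta)\gamma\ \ge\ \delta-2\eta\ >\ 0,$$
some marked pair has $tfk_e\cdot e\varphi y=tfw\varphi y\in A$. Thus $tfk_e\in AB\me$, and we have shown that $tF\subseteq(AB\me)K\me$.
\end{proof}

In a group we have $d_L^*(B\me)=d_R^*(B)$, so Theorem \ref{Semigroup} contains \cite[Theorem 2]{BeBF10} up to an exchange of left and right.

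\section*{3\ \ \ Connections with Bohr sets}

Given $\theta_1,\ldots,\theta_d\in\T=\R/\Z$, $s\in\Z$ and $\eps>0$, put
$$U(s,\eps):=\{t\in\Z:\|(t-s)\theta_j\|<\eps\text{ for }j=1,\ldots,d\}.$$
A set $P\subseteq\Z$ is \emph{piecewise Bohr} if, for one such set $U$, there are arbitrarily long intervals $I$ with $U\cap I\subseteq P$. Bergelson, Furstenberg and Weiss strengthened Theorem \ref{Jin} as follows.

\begin{theorem}[\cite{BeFW06}]\label{Bohr}
If $A,B\subseteq\Z$ satisfy $d^*(A)>0$ and $d^*(B)>0$, then $A-B$ is piecewise Bohr.
\end{theorem}

Here counting is not enough. We add the usual splitting of a correlation sequence into an almost periodic and a negligible part (cf.\ \cite{Foln54, BeFW06}); Lemma \ref{Count} ensures that the first part does not vanish. For a complex measure $\tau$ on $\T$ write $\hat\tau(t):=\int e^{2\pi it\theta}\,d\tau(\theta)$. By Wiener's Lemma (see \cite[Section I.7]{Katz04}), if $\tau$ has no atoms, then the average of $|\hat\tau|^2$ over an interval $I$ tends to $0$ as $|I|\to\infty$, uniformly in the position of $I$.\footnote{The average is at most $\iint \big|\frac1{|I|}\sum_{t=1}^{|I|}e^{2\pi it(\theta-\theta')}\big|\,d|\tau|(\theta)\,d|\tau|(\theta')$, which tends to $0$ by dominated convergence.}

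\begin{proof}[Proof of Theorem \ref{Bohr}]
Take $k,\delta,x_n,y_n$ from the proof of Theorem \ref{Jin}, and put $A_n:=(A-x_n)\cap[1,n]$ and $B_n:=(B-y_n)\cap[1,n]$. The measures
$$d\sigma_n:=\frac1n\sum_{a\in A_n}e^{-2\pi ia\theta}\sum_{b\in B_n}e^{2\pi ib\theta}\,d\theta$$
have total variation at most $1$ by Cauchy--Schwarz and Parseval, so a subsequence has a weak$^*$ limit $\sigma$. Note that $n\hat\sigma_n(t)$ is the number of pairs $(a,b)\in A_n\times B_n$ with $a-b=t$. Hence $\hat\sigma\ge0$, and by Lemma \ref{Count}, applied to $A_n$ and $B_n$, every interval of $k$ integers contains a point where $\hat\sigma\ge\delta$.

Choose distinct $\theta_1,\ldots,\theta_d$ such that the atoms of $\sigma$ at all other points have total variation less than $\delta/6$, and let $p(t):=\operatorname{Re}\sum_j\sigma(\{\theta_j\})e^{2\pi it\theta_j}$. Let $\tau$ be the continuous part of $\sigma$. By Wiener's Lemma the set where $|\hat\tau|\ge\delta/6$ has unbounded gaps. So there are intervals $I_l$, $|I_l|\to\infty$, on which $|\hat\sigma-p|<\delta/3$. In particular $p(s)>2\delta/3$ for some $s$, and then $p>\delta/3$ on $U(s,2\eps)$ for some $\eps>0$.

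Thus $\hat\sigma>0$ on the finite set $U(s,2\eps)\cap I_l$, which therefore lies in $A_n-B_n$ for some $n$ depending on $l$. With $z_l:=x_n-y_n$ this gives
$$U(s+z_l,2\eps)\cap(I_l+z_l)\subseteq A-B.$$
As $\T^d$ is compact, we may pass to a subsequence for which $\|(z_l-z_1)\theta_j\|<\eps$ for all $l$ and $j$. Then $U(s+z_1,\eps)\cap(I_l+z_l)\subseteq A-B$ for all $l$.
\end{proof}

\section*{4\ \ \ The number of shifts}

Let $\alpha=d^*(A)>0$ and $\beta=d^*(B)>0$. Di Nasso \cite{DiNa14} showed that $\lfloor1/(\alpha\beta)\rfloor$ shifts of $A-B$ suffice to cover a thick set. We can do better by keeping only a random sample of the columns in our table. Random choices of this kind are standard in covering problems, see \cite{BoJR11}.

\begin{theorem}\label{Bound}
If $m\in\N$ satisfies $(1-\alpha)^m<\beta$, then $A-B-K$ is thick for some $K\subseteq\Z$ with $|K|\le m$.
\end{theorem}

\begin{proof}
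The function $g(p):=1-(1-p)^m$ is concave on the real unit interval, with $g(0)=0$ and $g(\alpha)>1-\beta$. Since $M_A(k)/k\to\alpha$, we can fix $k$ such that $\gamma:=M_A(k)/k$ satisfies $\alpha g(\gamma)/\gamma>1-\beta$.

Given $n$, take $x_n$ as in Section 1 and put $p_i:=|(A-x_n)\cap[i,i+k-1]|/k$. Then $p_i\le\gamma$, and counting by columns gives $\sum_{i=1}^np_i\ge\alpha n-k$. Form $K$ by $m$ independent uniform draws from $[0,k-1]$. The probability that $i\in A-x_n-K$ is $g(p_i)\ge p_i\,g(\gamma)/\gamma$. Hence some choice of $K$ satisfies $M_{A-K}(n)\ge(\alpha n-k)g(\gamma)/\gamma$. One of the finitely many choices occurs for infinitely many $n$, and for it $d^*(A-K)>1-\beta$. By the remark closing Section 1, $(A-K)-B$ is thick.
\end{proof}

Every $m>\alpha\me\log(1/\beta)$ satisfies the hypothesis. So does $m=\lfloor1/(\alpha\beta)\rfloor$, because then $(m+1)\alpha(1-\alpha)^m\le1<(m+1)\alpha\beta$ by the binomial theorem.

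Singer's difference sets \cite{Sing38} show that for no $m\ge2$ can the conclusion be improved to $|K|<m$. Let $N=2^m-1$, let $\xi$ generate the multiplicative group of $\F_{2^m}$, and let $\lambda:\F_{2^m}\to\F_2$ be a non-zero linear form. Put $A:=\{x\in\Z:\lambda(\xi^x)=1\}$ and $B:=N\Z$. Then $\alpha>1/2$, so $(1-\alpha)^m<2^{-m}<\beta$. But if $|K|<m$, the linear forms $z\mapsto\lambda(\xi^jz)$, $j\in K$, have a common zero $z=\xi^x\ne0$. The set $A-B-K=A-K$ then misses $x+N\Z$ and is not thick.

\end{document}
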